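\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Non}{\mathsf{Non}}
\newcommand{\Rest}{\mathsf{Rest}}
\newcommand{\dm}{\mathsf{def}}
\newcommand{\pa}{\mathsf{par}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Enumeration for annotated grammars with subcubic preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An annotated grammar is a context-free grammar whose terminals may carry annotations. Amarilli, Jachiet, Mu\~noz and Riveros showed that the annotations which an unambiguous grammar $\cG$ assigns to a string of length $n$ can be enumerated with output-linear delay after $\cO(|\cG|\,n^3)$ preprocessing, and asked whether the cubic bound can be lowered. We lower it to $\cO(|\cG|\,n^{3-c/(\log\log n)^3})$, for any constant $c$, with the same delay and for the same grammars. If an additive $\cO((\log\log n)^3)$ is allowed in the delay, the preprocessing drops to $\cO(|\cG|\,n^{3-\eps})$ for a fixed $\eps>0$. Both algorithms are deterministic. They rest on the same bounds for enumerating the triangles of a graph, where constant delay was previously known only with a polylogarithmic saving over cubic preprocessing.
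\end{abstract}

\section{Introduction}

A query can have far more answers than its input has symbols, so total running time says little about how hard it is to evaluate. \emph{Enumeration algorithms} separate two costs: the \emph{preprocessing} done before any answer is produced, and the \emph{delay} paid for each answer. The ideal delay is \emph{output-linear}, that is, proportional to the length of the answer being written. One then asks how little preprocessing suffices to obtain it.

In information extraction, the input is a string and the query is a \emph{document spanner}~\cite{FKRV}. For regular spanners, preprocessing linear in the length $n$ of the string is enough~\cite{FRUVV}. Context-free queries have been more expensive. Peterfreund~\cite{Pet} obtained quintic preprocessing for unambiguous extraction grammars. Amarilli, Jachiet, Mu\~noz and Riveros~\cite{AJMR} introduced the more general \emph{annotated grammars}, and their main theorem gives preprocessing $\cO(|\cG|\,n^3)$ for every unambiguous grammar $\cG$. To our knowledge, this has not been improved. They also derived from~\cite{ABV} a conditional lower bound of essentially $n^\omega$, for $\omega$ the matrix multiplication exponent, and asked whether the speed of Valiant's parser~\cite{Val} can be matched.

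Fast parsing alone does not answer this. Matrix multiplication tells us which factors of the string each nonterminal derives, but enumeration needs \emph{all} the ways to split these factors. There may be almost $n^3$ relevant splits, and if outputs are short then each split must be found in constant time. Our goal is to beat the cubic bound under this constraint.

\paragraph{Contributions}
Our first contribution is a faster algorithm for all unambiguous annotated grammars (Section~\ref{sec:grammars}). For an absolute constant $\eps>0$ and any constant $c>0$, it achieves the following deterministic worst-case bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & Preprocessing & Delay for an output $\mu$\\\hline
Amarilli et al.~\cite{AJMR} & $\cO(|\cG|\,n^3)$ & $\cO(|\mu|+1)$\\
Corollary~\ref{cor:main}(a) & $\cO(|\cG|\,n^{3-c/(\log\log n)^3})$ & $\cO(|\mu|+1)$\\
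Corollary~\ref{cor:main}(b) & $\cO(|\cG|\,n^{3-\eps})$ & $\cO(|\mu|+(\log\log n)^3)$
\end{tabular}
\end{center}
The saving in the middle row exceeds $2^{(\log n)^{1-\gamma}}$ for every fixed $\gamma>0$. Both new rows are cases of one trade-off (Theorem~\ref{thm:main}), which we prove by a reduction to triangle enumeration. We do not reach $n^\omega$, nor a fixed exponent below~$3$ together with strictly output-linear delay.

Our second contribution is an algebraic tool (Section~\ref{sec:traces}). Given $d\times d$ matrices $A_{IK},B_{KJ},C_{JI}$ for $I,J,K\le N$, where $N$ is polynomial in $d$, we compute all $N^3$ traces $\operatorname{tr}(A_{IK}B_{KJ}C_{JI})$ with $\cO((\log\log d)^2)$ operations per trace.

Our last contribution uses this tool to enumerate triangles (Section~\ref{sec:triangles}). In particular, we obtain constant delay after preprocessing $\cO(n^{3-c/(\log\log n)^3})$.

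\paragraph{Related work}
The best earlier bound that we know for constant-delay triangle enumeration is $n^3(\log\log n)^{\cO(1)}/(\log n)^6$, by Abboud, Fischer, Kelley, Lovett and Meka~\cite{AFKLM}. They showed that further progress would speed up 3SUM, in line with earlier reductions to triangle listing~\cite{Pat}. The listing algorithms of Bj\"orklund et al.~\cite{BPVZ} use fast matrix multiplication, but pay polynomially per triangle when there are $n^{3-\Omega(1)}$ triangles.

Alman and Vassilevska Williams~\cite{AV} recently refuted the 3SUM hypothesis; see also~\cite{KL,Maj}. Building on Sch\"onhage~\cite{Sch} and Coppersmith~\cite{Cop}, they preprocess a thin matrix product of inner dimension $D$ in subquadratic time, so that an entry can be queried in time $D^q$ for any fixed $q>0$. Our starting point is their observation that most of the products needed for one entry are shared with many other entries. Lemma~\ref{lem:split} is a version of it, close to the presentation of Karingula and Lovett~\cite{KL}, and we claim no novelty for that lemma. We also multiply different terms of one sum in different orders, an idea central to the hyperclique algorithms of Fischer~\cite{Fis} and also present in Chan et al.~\cite{CIMY}. These works obtain a polynomial saving over exhaustive evaluation. We need an almost constant cost per entry, and get it by combining shared products with Spielman's codes~\cite{Spi}.

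Some other ingredients are familiar. Describing a solution by its deviations from a default one is as in Eppstein's algorithm for shortest paths~\cite{Epp}. Holding back answers to pay for later work is as in~\cite{CK,AFKLM}. Recovering a sparse product from hashed linear measurements is as in~\cite{Pag}.

\section{Grammars and Enumeration}\label{sec:prelim}

\paragraph{Annotated grammars}
We use the definitions of~\cite{AJMR}. Let $\Sigma$ be an alphabet and $\Omega$ a set of annotations. An \emph{annotated grammar} $\cG$ is a context-free grammar with terminals in $\Sigma\cup(\Sigma\times\Omega)$, and $|\cG|$ is the total length of its rules. For a string $\hat w$ of terminals, $\mathsf{str}(\hat w)\in\Sigma^*$ is obtained by erasing the annotations, and $\mathsf{ann}(\hat w)$ lists from left to right the pairs $(\mathsf{o},i)$ such that position $i$ carries the annotation $\mathsf{o}$. The \emph{outputs} of $\cG$ on $w\in\Sigma^*$ are the elements of
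\[
\sem{\cG}(w)=\{\mathsf{ann}(\hat w)\mid \hat w\in L(\cG),\ \mathsf{str}(\hat w)=w\}.
\]
The grammar is \emph{unambiguous} if each $\hat w\in L(\cG)$ has only one parse tree.

\paragraph{Problem statement}
Given an unambiguous $\cG$ and a string $w=a_1\cdots a_n$, we must produce each element of $\sem{\cG}(w)$ exactly once. The delay for an output runs from the end of the previous output, or of the preprocessing, until it has been written. As in~\cite{AJMR}, the machine is a unit-cost RAM with words of logarithmic size. Addition and subtraction suffice, since the other usual operations on $\cO(\log n)$ bits take constant time with tables built in time $\cO(n)$~\cite{GJ}. Logarithms are in base two, and $[m]=\{1,\dots,m\}$. Our bounds involve an integer parameter $\lambda\ge2$ and the quantity
\[
\kappa=\kappa(n,\lambda)=1+\frac{\lambda(\log\lambda)^3}{\log n}.
\]

\paragraph{Normal form and enumerable sets}
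We take two tools from~\cite{AJMR}.

\begin{proposition}[\cite{LL,AJMR}]\label{prp:nf}
An unambiguous annotated grammar can be turned in linear time into an equivalent unambiguous one in which every nonterminal occurs in some complete parse tree, and every rule has the form $X\to\epsilon$, $X\to\tau$ for a terminal $\tau$, $X\to Y$, or $X\to YZ$.
\end{proposition}

\begin{theorem}[\cite{ABJM,MR,AJMR}]\label{thm:sets}
Sets of strings can be represented so that the following operations take constant time and preserve their arguments: creating the empty set, or a singleton whose string has length at most one; taking the union of disjoint sets; and concatenating two sets that use disjoint letters. A set so represented, called an \emph{enumerable set}, can be enumerated with output-linear delay, using memory linear in the number of operations that built it.
\end{theorem}

\section{Unambiguous Grammars}\label{sec:grammars}

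In this section we derive our main result from the following theorem, which is proved in Sections~\ref{sec:traces} and~\ref{sec:triangles}.

\begin{theorem}\label{thm:tri}
There is $\eps>0$ such that the following holds for $2\le\lambda\le\eps\log n$. Given the adjacency matrices of $G$ tripartite graphs with parts of size at most $n$, we can deterministically enumerate all their triangles, each tagged with its graph, with preprocessing $\cO(Gn^3/2^\lambda)$, delay $\cO(\kappa)$ and memory $\cO(Gn^3)$.
\end{theorem}

We first show that the relevant splits are triangles. There may be too many of them to list during preprocessing, so we associate a different output with almost every one. Producing these outputs buys the time to list all splits and to build an enumerable set for the remaining outputs.

\paragraph{Cells and moves}
Let $\cG$ be as in Proposition~\ref{prp:nf}, with start symbol $S$. A nonterminal is \emph{nullable} if it derives $\epsilon$; these can be found in linear time. A \emph{cell} is a triple $(i,j,X)$ with $1\le i<j\le n+1$ and $X$ a nonterminal. The \emph{root} is $(1,n+1,S)$. The cell $(i,j,X)$ has the following \emph{moves}:
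\begin{itemize}
\item if $j=i+1$, a \emph{terminal} move for each rule $X\to a_i$ or $X\to(a_i,\mathsf{o})$, labelled $\epsilon$ or $(\mathsf{o},i)$ respectively;
\item a \emph{unary} move with child $(i,j,Y)$ for each rule $X\to Y$, and for each rule $X\to YZ$ or $X\to ZY$ with $Z$ nullable;
\item a \emph{binary} move with children $(i,k,Y)$ and $(k,j,Z)$ for each rule $X\to YZ$ and each $i<k<j$.
\end{itemize}
A \emph{tree} of a cell consists of one of its moves and a tree of each child. Its output is the concatenation of its labels. By unambiguity, unary moves form no cycle, and distinct trees of a cell have distinct outputs. The outputs of the trees of the root are exactly $\sem{\cG}(w)$.

A cell is \emph{productive} if it has a tree. If the root is not productive there is nothing to enumerate. Otherwise we call the root \emph{useful}; a move is useful if its cell is useful and its children are productive; and the children of a useful move are useful. The next lemma is a blocked form of matrix-based parsing, proved in Appendix~\ref{apx:grammars}.

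\begin{lemma}\label{lem:skeleton}
In time $\cO(|\cG|\,n^{2.91})$ we can find the productive and the useful cells, a useful move $\dm(c)$ of each useful cell $c$, and, for each useful $c$ other than the root, a useful move $\pa(c)$ having $c$ as a child.
\end{lemma}

For each rule $X\to YZ$, form a tripartite graph on positions. Join $i$ to $k$ if $(i,k,Y)$ is productive, $k$ to $j$ if $(k,j,Z)$ is productive, and $i$ to $j$ if $(i,j,X)$ is useful. The triangles of these graphs are precisely the useful binary moves. From now on, all cells and moves are useful.

\paragraph{Special trees}
Call $\dm(c)$ a \emph{default move}. The \emph{default tree} of a cell uses only default moves. For a non-default move $e$ of a cell $c$, let $T_e$ be the tree of the root that descends to $c$ along the moves given by $\pa$, uses $e$ there, and has default trees at all other children. The move $e$ is the unique lowest non-default move of $T_e$, so these trees are pairwise distinct. We call them \emph{special}. More generally, a tree of a cell $c$ with first move $e$ is special if either
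\begin{itemize}
\item $e\neq\dm(c)$ and the trees of all children are default; or
\item exactly one child $c'$ has a non-default tree, this tree is special, and $\pa(c')=e$.
\end{itemize}
At the root, this describes exactly the trees $T_e$.

Let $\Def(c)$ be the singleton containing the output of the default tree of $c$. For a move $e$, let $\Def(e)$ be the singleton of its label if it is terminal, and otherwise the concatenation of the sets $\Def$ of its children. We build all $\Def(c)$ bottom-up as enumerable sets. Going top-down along $\pa$, we also build singletons $\mathsf{Left}(c)$ and $\mathsf{Right}(c)$ for the outputs of the default trees to the left and right of the path to $c$. This takes constant time per cell. The output $\mu$ of $T_e$ is the element of $\mathsf{Left}(c)\cdot\Def(e)\cdot\mathsf{Right}(c)$, so, given $e$, we can write it in time $\cO(|\mu|+1)$.

\paragraph{The remaining trees}
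Let $\Non(c)$ be the set of outputs of the non-default trees of $c$, and $\Rest(c)$ that of the trees that are neither default nor special. For a child $c'$ of a move $e$, put $\Rest_e(c')=\Rest(c')$ if $\pa(c')=e$, and $\Rest_e(c')=\Non(c')$ otherwise. For terminal $e$, put $\Non(e)=\Rest(e)=\emptyset$. For unary $e$ with child $c_1$, put $\Non(e)=\Non(c_1)$ and $\Rest(e)=\Rest_e(c_1)$. For binary $e$ with children $c_1,c_2$, put
\begin{align*}
\Non(e)&=\Non(c_1)\cdot\Non(c_2)\ \cup\ \Non(c_1)\cdot\Def(c_2)\ \cup\ \Def(c_1)\cdot\Non(c_2),\\
\Rest(e)&=\Non(c_1)\cdot\Non(c_2)\ \cup\ \Rest_e(c_1)\cdot\Def(c_2)\ \cup\ \Def(c_1)\cdot\Rest_e(c_2).
\end{align*}
Classify the trees of $c$ by their first move $e$ and by which children have default trees. This gives
\[
\Non(c)=\bigcup_e\Non(e)\ \cup\bigcup_{e\ne\dm(c)}\Def(e),\qquad \Rest(c)=\bigcup_e\Rest(e).
\]
All unions are disjoint, as they range over disjoint sets of trees of one cell. All concatenations involve disjoint ranges of positions. Hence, once the $t$ binary moves are known, Theorem~\ref{thm:sets} lets us build $E=\Def(\mathrm{root})\cup\Rest(\mathrm{root})$ in time $\cO(t+|\cG|\,n^2)$. This set contains exactly the outputs that do not come from a tree $T_e$.

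\paragraph{Enumeration algorithm}
Let $B=\Theta(|\cG|\,n^2)$ be an upper bound on the number of cells. During preprocessing, we apply Lemma~\ref{lem:skeleton}, build the singletons above, and run the preprocessing of Theorem~\ref{thm:tri}. We put the non-default terminal and unary moves in a queue. To \emph{draw} a move means to obtain the next triangle, record the corresponding move with its cell, and enqueue it unless it is default. We draw $2B$ moves, or all of them if there are fewer. In the latter case we also build $E$ at once. Taking $\eps\le0.09$, all this costs $\cO(|\cG|\,n^3/2^\lambda)$.

The enumeration has three stages. To \emph{release} a move $e$ means to dequeue it and write the output of $T_e$.
\begin{enumerate}
\item Until the triangles run out, release one move after every two draws. At most $B$ moves are default. So after $x\ge2B$ draws in total, the queue has length at least $(x-B)-(x-2B)/2=x/2$.
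\item Release all remaining moves. If $E$ is not yet built, then $t\ge2B$, so building it takes time $\cO(t)$, while the queue holds at least $t/2$ moves. We build $E$ during this stage, with constantly many steps per release.
\item Enumerate $E$.
\end{enumerate}
Each non-default move is released once, so each output is produced once. Apart from writing, we spend time $\cO(\kappa)$ between outputs. We have shown:

\begin{theorem}\label{thm:main}
There is a constant $\eps>0$ with the following property. Given an unambiguous annotated grammar $\cG$, a string $w$ of length $n$ and an integer $2\le\lambda\le\eps\log n$, we can deterministically enumerate $\sem{\cG}(w)$ with preprocessing $\cO(|\cG|\,n^3/2^\lambda)$ and delay
\[
\cO\bigl(|\mu|+1+\lambda(\log\lambda)^3/\log n\bigr)
\]
for each output $\mu$, independently of $\cG$. The memory used is $\cO(|\cG|\,n^3)$.
\end{theorem}

For large $n$ we may take $\lambda=\lceil c\log n/(\log\log n)^3\rceil$ or $\lambda=\lfloor\eps\log n\rfloor$, and for bounded $n$ we use~\cite{AJMR}. Thus:

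\begin{corollary}\label{cor:main}
For unambiguous $\cG$, we can enumerate $\sem{\cG}(w)$:
\begin{itemize}
\item[(a)] with output-linear delay after preprocessing $\cO(|\cG|\,n^{3-c/(\log\log n)^3})$, for any constant $c>0$;
\item[(b)] with delay $\cO(|\mu|+(\log\log n)^3)$ after preprocessing $\cO(|\cG|\,n^{3-\eps})$.
\end{itemize}
\end{corollary}

\section{Trace Circuits}\label{sec:traces}

We have reduced our problem to triangles, and now build the algebraic tool for finding them. We work over a ring $R=\ZZ/2^k\ZZ$. A \emph{circuit} has input, constant, addition and multiplication gates, of fan-in at most two. Each circuit below can be constructed in time polynomial in its stated size bound and $k$, and no hidden constant depends on $k$. The lemmas are proved in Appendix~\ref{apx:traces}.

\paragraph{Patterns and tables}
An \emph{$(h,L)$-system} is a finite set $Q_0$ with surjections $\pi_\tau\colon Q_0\to Q_\tau$ for $\tau\in[h]$, all of whose fibres have size $L$. We let $\pi_0$ be the identity. Systems will be fixed, while $m$ grows. A \emph{pattern} $p\in\{0,\dots,h\}^m$ defines a coordinatewise map
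\[
\pi_p\colon Q=Q_0^m\longrightarrow Q_p=Q_{p_1}\times\dots\times Q_{p_m}.
\]
A \emph{table} for $p$ is a function on $Q_p$. Each nonzero entry of $p$ makes its tables $L$ times smaller. We call $p$ \emph{$\delta$-shared} if it has at most $\delta m$ zeros, and \emph{$\delta$-private} otherwise.

The first lemma splits an inner product into terms that can be read from small tables, and a remainder that is a shorter inner product.

\begin{lemma}\label{lem:split}
For all integers $a,L\ge2$ there are $M$ and an $(a^2,L)$-system on $[M]^2$ with the following property. Let $m\ge1$ and $D\ge(a-1)^{2m}$. There are linear maps $\alpha_{p,t},\beta_{p,t}$, for patterns $p$ and $t\in Q_p$, whose values are vectors of length $\lceil D/(a-1)^{2m}\rceil$, such that
\[
\ip{x_i,y_j}=\sum_p\bigl\langle\alpha_{p,\pi_p(i,j)}(x),\ \beta_{p,\pi_p(i,j)}(y)\bigr\rangle
\]
for all families $x=(x_i)$ and $y=(y_j)$ of vectors in $R^D$ indexed by $[M]^m$. For any $\delta>0$, the lengths of the terms with $\delta$-private patterns add up to at most $2D(8a^{-2\delta})^m$.
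\end{lemma}

\paragraph{Adding shared terms}
Although the shared tables are small, adding them directly takes exponentially many lookups per entry. We avoid this by treating many instances together. Each shared table is compressed along most coordinates, but we cannot choose which. An erasure code lets us distribute it over just those coordinates, with a decoder that is the same for all tables.

\begin{lemma}\label{lem:code}
There is a constant $0<\theta\le1/4$, with $1/\theta$ an integer, such that for every $\ell\ge1$ there are $b\in[\theta\ell,\ell]$ and a linear map $\Lambda_\ell\colon R^\ell\to R^b$ with a circuit of size $\cO(\ell)$ and the following property. For every set of at most $2\theta\ell$ coordinates, $\Lambda_\ell$ has a linear right inverse whose values vanish on these coordinates.
\end{lemma}

\begin{lemma}\label{lem:sum}
For every $h$ there is $L_0(h)$ such that the following holds for every $(h,L)$-system with $L\ge L_0(h)$. Given $B$ families of tables $F_p\colon Q_p\to R$, each indexed by the $\theta$-shared patterns, a circuit of size $\cO(B|Q|)+2^{\cO(m)}$ computes $\sum_pF_p(\pi_p(o))$ for all families and all $o\in Q$.
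\end{lemma}

\paragraph{Multiplying by a third factor}
In a trace, the sum of shared terms is a long vector, of which we need only one inner product. The next lemma computes that product without computing the vector. The reason this is possible is that a table entry used at many points $o$ is multiplied by many different vectors. This is again a matrix product, so Lemma~\ref{lem:split} applies a second time. From now on, $\delta=\theta^3/32$.

\begin{lemma}\label{lem:weighted}
For all integers $h\ge1$ and $c\ge6(h+1)$ there is $L\ge c^4$ such that the following holds for every $(h,L)$-system. Let $m\ge2$ and $D\le c^{\lfloor m/2\rfloor}$. Given $z\colon Q\to R^D$ and tables $F_{p,K}\colon Q_p\to R^D$ for all $\delta$-shared $p$ and $K\in[N]$, a circuit of size $\cO(N|Q|\log m)+2^{\cO(m)}$ computes
\[
\Bigl\langle z(o),\ \sum_pF_{p,K}(\pi_p(o))\Bigr\rangle\qquad\text{for all }o\in Q,\ K\in[N].
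\]
\end{lemma}

\paragraph{Computing traces}
An \emph{instance} of side $N$ and format $(d_1,d_2,d_3)$ consists of matrices $A_{IK}\in R^{d_1\times d_2}$, $B_{KJ}\in R^{d_2\times d_3}$ and $C_{JI}\in R^{d_3\times d_1}$ for $I,J,K\in[N]$. It asks for all the values $\operatorname{tr}(A_{IK}B_{KJ}C_{JI})$.

Fix $a$ with $8a^{-2\delta}\le1/2$, and put $h=a^2$ and $c=a^{18}$. Take $L$ from Lemma~\ref{lem:weighted}, and then $M$ and the system from Lemma~\ref{lem:split}. By cyclic symmetry, assume that $d_2$ is the largest dimension. If it is below a suitable constant, $\cO(N^3)$ gates suffice. Otherwise let $m\ge2$ be maximal with $(a-1)^{2m}\le d_2$. Then $d_1d_3\le a^{4m+4}\le c^{\lfloor m/2\rfloor}$.

Suppose that $M^m$ divides $N$. Write $I=(I',i)$ and $J=(J',j)$ with $i,j\in[M]^m$, and let $o=(i,j)\in Q$. For fixed $I',J',K$, apply Lemma~\ref{lem:split} to each row of the matrices $A$ and each column of the matrices $B$. We obtain
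\[
A_{IK}B_{KJ}=\sum_p\alpha_{p,\pi_p(o)}(I',K)\ \beta_{p,\pi_p(o)}(K,J'),
\]
where each term is a matrix product of inner dimension at most $a^2$. All the matrices $\alpha$ and $\beta$ are computed with $N^22^{\cO(m)}$ gates.

Consider the $\delta$-shared patterns. For each $(I',J',K)$, their tables of products $\alpha\beta$ have at most $(h+1)^mL^{-m/2}|Q|$ entries, each a matrix costing $\cO(c^m)$ gates. As $L\ge c^4$, this is $\cO(N^3)$ gates overall. The trace against $C_{JI}$ is an inner product of length $d_1d_3$ with a vector independent of $K$. So one use of Lemma~\ref{lem:weighted} for each $(I',J')$ computes the contribution of these patterns, with $\cO(N^3\log m)+N^22^{\cO(m)}$ gates in total.

Now consider the $\delta$-private patterns. For fixed $o$, place their matrices $\alpha$ side by side and stack their matrices $\beta$. Their sum becomes one product, of inner dimension $d_2'\le2d_2/2^m\le d_2^{1-\eta}$ for a constant $\eta>0$. Cutting the range of $K$ into $M^m$ parts leaves $M^{3m}$ instances of side $N/M^m$ and format $(d_1,d_2',d_3)$. They still ask for $N^3$ traces in all, and we recurse on them.

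Start from format $(d,d,d)$. Every three steps reduce the logarithm of the largest dimension by a factor $1-\eta$. Hence there are $\cO(\log\log d)$ steps, and their values of $m$ add up to $\cO(\log d)$. The product $P$ of their numbers $M^m$ is therefore $d^{\cO(1)}$. If $P$ divides $N$, each step costs $\cO(N^3\log\log d)+N^2d^{\cO(1)}$ gates over all its instances. Choosing $N$ so that the first term dominates, we obtain:

\begin{theorem}\label{thm:traces}
For every $d\ge4$ there is $N_0\le d^{\cO(1)}$ and a circuit of size $\cO(N_0^3(\log\log d)^2)$ that solves instances of side $N_0$ and format $(d,d,d)$. It can be built in time $(dk)^{\cO(1)}$.
\end{theorem}

\section{Triangle Enumeration}\label{sec:triangles}

We now turn traces into triangles. We first list the triangles of a small graph in amortized time, and then convert this into a bound on the delay.

\paragraph{Listing}
We cut the set of vertex triples into small boxes, almost none of which contain much more than the average number of triangles. A weighted count of the triangles in a box is a trace, so Theorem~\ref{thm:traces} computes it for all boxes at once. With $\cO(\log\lambda)$ suitably hashed counts per triangle, we can recover the triangles in constant amortized time. Each count has $\cO(\lambda)$ bits and costs $\cO((\log\lambda)^2)$ operations, and a word holds $\Omega((\log n)/\lambda)$ counts. This accounts for the value of $\kappa$. The details are in Appendix~\ref{apx:triangles}.

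\begin{lemma}\label{lem:list}
There are constants $r\in\mathbb{N}$ and $\eps_0>0$ such that the following holds for $2\le\lambda\le\eps_0\log n$, $g=2^\lambda$ and $\nu=g^{8r}$. After a setup taking time $\cO(n)$, the $t$ triangles of any tripartite graph with parts of size $\nu$ can be listed deterministically, without repetition, in time $\cO(\kappa\cdot(t+\nu^3/g))$.
\end{lemma}

\paragraph{From listing to enumeration}
To prove Theorem~\ref{thm:tri}, use Lemma~\ref{lem:list} with $2\lambda$ in place of $\lambda$. This changes $\kappa$ by a constant factor and gives $g=4^\lambda$. Choose $\eps\le\eps_0/2$ small enough that $\nu^3\le n$. Cut the parts of each graph into blocks of size $\nu$, adding isolated vertices if needed. The triples of blocks give $\cO(Gn^3/\nu^3)$ subgraphs, and each triangle lies in exactly one. Count the triangles of each subgraph by Strassen's algorithm~\cite{Str}, in time $\cO(\nu^{2.81})\le\cO(\nu^3/g)$. Call a subgraph \emph{heavy} if it has more than $\nu^3/g$ triangles.

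During preprocessing, we list the triangles of all non-heavy subgraphs into a queue. We then list heavy subgraphs until the queue has length at least $\nu^3$ or none is left, which takes time $\cO(\kappa\nu^3)$. The total is $\cO(\kappa Gn^3/g)$. Since $\kappa=\cO(2^\lambda)$, this is $\cO(Gn^3/2^\lambda)$.

During enumeration, we take the remaining subgraphs in turn. One with $t$ triangles is listed in time $\cO(\kappa t)$, and we know $t$ in advance. We divide this work into $t$ slices of $\cO(\kappa)$ steps, and output a queued triangle after each slice. As $t\le\nu^3$, the queue suffices, and the $t$ new triangles then restore its length. Finally we empty the queue. The working memory is reused between subgraphs. This proves Theorem~\ref{thm:tri}.

\section{Conclusions and Future Work}

Cubic preprocessing is not necessary for output-linear enumeration with unambiguous annotated grammars: a factor $n^{c/(\log\log n)^3}$ can be saved, and a polynomial factor if the delay is slightly relaxed.

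The nearest open problem is to obtain both output-linear delay and a fixed exponent below~$3$. Our three factors of $\log\log n$ come from the steps in Theorem~\ref{thm:traces}, the rounds in Lemma~\ref{lem:weighted}, and the levels of hashing in Lemma~\ref{lem:list}; removing them would suffice. Our constant $\eps$ is extremely small and the algorithm is not practical. The question of~\cite{AJMR}, whether preprocessing can match Valiant's parser, remains open.

\appendix

\section{Proofs of Section~\ref{sec:grammars}}\label{apx:grammars}

\subsection{Proof of Lemma~\ref{lem:skeleton}}

Cut the positions into consecutive blocks of size $\lceil\sqrt n\rceil$. To find the productive cells, process the pairs of blocks $I\le J$ by increasing distance. For each rule $X\to YZ$ and each block $K$ strictly between $I$ and $J$, multiply the Boolean matrix of productive $Y$-cells on $I\times K$ by that of productive $Z$-cells on $K\times J$. Both are already known. For each cell shown productive in this way, record one successful block $K$.

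Then visit the cells on $I\times J$ by increasing $j-i$, breaking ties in a topological order of the unary moves. For each cell, test its terminal and unary moves, and the binary moves whose split lies in $I$, in $J$, or in the recorded block. The children of these moves have been treated. So we find a move with productive children whenever there is one, and store it as $\dm(c)$.

To find the useful cells, reverse the whole order. A productive cell $(i,k,Y)$ on $I\times K$ is the left child of a useful binary move exactly when, for some rule $X\to YZ$ and some $j>k$, the cell $(i,j,X)$ is useful and $(k,j,Z)$ is productive. For each block $J>K$, multiply the known matrix of useful $X$-cells on $I\times J$ by the transpose of the matrix of productive $Z$-cells on $K\times J$, again recording one successful block per cell. When visiting the cell, scan the positions $j$ in $K$ and in the recorded block. Right children are symmetric, and unary moves are tested directly. This finds $\pa(c)$ whenever it exists.

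There are $\cO(|\cG|\,n^{1.5})$ matrix products, each taking time $\cO(n^{1.41})$ by Strassen's algorithm. The scans take time $\cO(|\cG|\,n^{2.5})$. \qed

\section{Proofs of Section~\ref{sec:traces}}\label{apx:traces}

\subsection{Proof of Lemma~\ref{lem:split}}

First let $m=1$ and $D=(a-1)^2$. Index the coordinates of $R^D$ by pairs $(f,g)$ of nonzero elements of $\ZZ_a$. Extend each $x_i$ to $\ZZ_a^2$ so that $x_i[f,0]=0$ and $\sum_fx_i[f,g]=0$. Extend each $y_j$ so that $y_j[0,g]=0$ and $\sum_gy_j[f,g]=0$. For any $P_f,P'_g\in R$, the mixed terms cancel in the following sum, giving Sch\"onhage's identity:
\begin{equation}\label{eq:sch}
\sum_{f,g}(x_i[f,g]+P_f)(y_j[f,g]+P'_g)=\ip{x_i,y_j}+\Bigl(\sum_fP_f\Bigr)\Bigl(\sum_gP'_g\Bigr).
\end{equation}

Identify $[M]$ with the set of axis-parallel lines of $\ZZ_a^L$, with axes indexed by $\ZZ_L$. Write $\ell(u,s)$ for the line through $u$ in direction $s$. For $\gamma\in\ZZ_L$ and $u,v\in\ZZ_a^L$, put
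\[
\alpha_{\gamma,u,v}=\sum_s x_{\ell(u,s)}[u_s,v_{s+\gamma}],\qquad
\beta_{\gamma,u,v}=\sum_s y_{\ell(v,s+\gamma)}[u_s,v_{s+\gamma}].
\]
Fix lines $i,j$, of directions $s$ and $s+\gamma$. Let $u\in i$ and $v\in j$ vary, and write $f=u_s$ and $g=v_{s+\gamma}$. Summand $s$ of $\alpha_{\gamma,u,v}$ is $x_i[f,g]$, and the other summands do not depend on $g$; call their sum $P_f$. Likewise $\beta_{\gamma,u,v}=y_j[f,g]+P'_g$. By~\eqref{eq:sch},
\[
\ip{x_i,y_j}=\sum_{u\in i,\,v\in j}\alpha_{\gamma,u,v}\,\beta_{\gamma,u,v}-\Bigl(\sum_fP_f\Bigr)\Bigl(\sum_gP'_g\Bigr).
\]
The last product, with its sign, is the term of pattern $0$. Identify $[a^2]$ with $\ZZ_a^2$. For $\tau$ in this set, let $Q_\tau$ consist of the triples $(\gamma,u,v)$ such that the coordinate sums of $u$ and $v$ form the pair $\tau$. Exactly one triple in the sum above belongs to $Q_\tau$; let it be $\pi_\tau(i,j)$. A triple of $Q_\tau$ has one preimage for each direction $s$, so the fibres have size $L$.

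In general, pad the vectors with zeros and index their coordinates by $[(a-1)^2]^m\times[D']$, where $D'=\lceil D/(a-1)^{2m}\rceil$. Apply the $m$-th tensor power of the bilinear identity just proved, separately for each index in $[D']$. There are at most $2^ma^{2(1-\delta)m}$ patterns that are $\delta$-private, and $D'\le2D/(a-1)^{2m}\le2D\,4^m/a^{2m}$. Multiplying gives the stated bound. \qed

\subsection{Proof of Lemma~\ref{lem:code}}

Spielman~\cite{Spi} gives a polynomial-time constructible family of binary linear codes with constant rate and constant relative distance, whose consecutive lengths differ by a bounded factor, and which are encoded by XOR circuits of linear size. Pad these codes with zeros, and use repetition codes for the finitely many small lengths. For a small enough $\theta$, we get for every $\ell$ a code of length $\ell$, dimension $b\ge\theta\ell$ and distance greater than $2\theta\ell$.

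Reversing the wires of the encoder gives a circuit of $\cO(\ell)$ additions for the transposed map. Let $\Lambda_\ell$ be the map computed by this circuit over $R$. The code stays injective after deleting at most $2\theta\ell$ coordinates. Hence the remaining columns of $\Lambda_\ell$ contain a $b\times b$ submatrix of odd determinant. This submatrix is invertible over $R$, which gives the right inverse. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}

Let $q$ be a pattern with $j\le\lfloor m/2\rfloor$ nonzero entries. A \emph{$q$-job}, of \emph{level} $j$, has a table $F_p$ for each $\theta$-shared $p$ that agrees with $q$ on these entries. The function $\sum_pF_p\circ\pi_p$ then factors through $\pi_q$, and the job asks for it as a table on $Q_q$. Its \emph{volume} is $|Q_q|=|Q|/L^j$. We start with $B$ jobs of level $0$. Each $p$ has at least $3m/4$ nonzero entries. So, for large $L$, the tables of a $q$-job have total size at most
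\[
(h+1)^mL^{-m/4}|Q_q|\le|Q_q|/m^2.
\]

Suppose $j<\lfloor m/2\rfloor$. Put $\ell=m-j$ and index the inputs of $\Lambda_\ell$ by the positions where $q$ is zero. Arrange all $q$-jobs in groups of $b$, adding fewer than $m$ dummy jobs. Each $p$ has at most $\theta m\le2\theta\ell$ zeros. By Lemma~\ref{lem:code}, we can write the $b$ tables for $p$ in a group, entry by entry, as
\[
(F_p^1,\dots,F_p^b)=\Lambda_\ell\bigl((\Phi_{p,r})_r\bigr),\qquad\text{with }\Phi_{p,r}=0\text{ whenever }p_r=0.
\]
Computing the tables $\Phi_{p,r}$ takes $\cO(m^2)$ gates per entry of $Q_p$, hence $\cO(|Q_q|)$ gates for the group.

For each position $r$ with $q_r=0$ and each $\tau\in[h]$, the tables $\Phi_{p,r}$ with $p_r=\tau$ form a job of level $j+1$, whose pattern is $q$ with entry $r$ set to $\tau$. We recover the $b$ original answers at a point of $Q_q$ by adding the answers of these jobs over $\tau$ and applying $\Lambda_\ell$. This takes $\cO(h\ell)=\cO(b)$ gates. Thus, at a cost linear in its volume $b|Q_q|$, a group is replaced by jobs of total volume $h\ell|Q_q|/L\le\zeta b|Q_q|$, where $\zeta=h/(\theta L)$. For large $L$ we have $\zeta\le(h+1)^{-2}$.

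The dummy jobs of a level have volume at most $P=m(h+1)^m|Q|=2^{\cO(m)}$. By induction, the jobs arriving at level $j$ have volume at most $\zeta^jB|Q|+P$. The levels below $\lfloor m/2\rfloor$ therefore cost $\cO(B|Q|)+2^{\cO(m)}$. At level $\lfloor m/2\rfloor$ we add the tables directly, with $(h+1)^m$ gates per unit of volume. As $(h+1)^m\zeta^{\lfloor m/2\rfloor}\le h+1$, this meets the same bound. \qed

\subsection{Proof of Lemma~\ref{lem:weighted}}

\paragraph{Constants}
Put $a'=c^{4/\theta}$, and choose
\[
L'\ge\max\Bigl\{L_0(ha'^2),\ \bigl((h+1)(a'^2+1)c^{16/\theta}\bigr)^2\Bigr\}.
\]
Lemma~\ref{lem:split} for $a',L'$ gives $M'$ and a system $(\pi'_{\tau'})$ on $[M']^2$. Let $L$ be a multiple of $M'$ with
\begin{equation}\label{eq:L}
L\ge\max\bigl\{L_0(h),\ ((h+1)c^2M')^4\bigr\}.
\end{equation}
These choices depend only on $h$ and $c$. Given an $(h,L)$-system, cut each fibre of each $\pi_\tau$, $\tau\in[h]$, into groups of size $M'$. A point $o\in Q_0$ is then described by its group $g_\tau(o)$ and its index $i_\tau(o)\in[M']$ in that group, and $g_\tau(o)$ determines $\pi_\tau(o)$.

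\paragraph{Tasks}
Call the last $\lceil m/2\rceil$ coordinates the \emph{tail}. For $\ell\le\lfloor m/2\rfloor$, a pattern is \emph{$\ell$-regular} if
\begin{itemize}
\item[(i)] for each $\ell'\le\ell$, its first $\ell'$ entries include at most $\theta^2\ell'/32$ zeros; and
\item[(ii)] it has at most $\delta m$ zeros in the tail.
\end{itemize}
By (ii), its restriction to the tail is $\theta$-shared and has at least $m/4$ nonzero entries. An \emph{$\ell$-task} is the problem in the lemma, with vectors of length $c^\ell$ and with tables for the $\ell$-regular patterns. We call the indices $K$ its \emph{columns}. We first reduce to $\lfloor m/2\rfloor$-tasks, and then decrease $\ell$ geometrically.

\paragraph{Making patterns regular}
Let $p$ be $\delta$-shared. Call a position \emph{bad} for $p$ if some cyclic interval starting there, of length at most $m$, has a fraction of zeros above $\theta^2/32$. Write $p$ twice in a row. Repeatedly take the first uncovered bad position of the first copy, together with its interval. These intervals are disjoint, cover all bad positions, and contain at most $2\delta m$ zeros. Hence there are at most $64\delta m/\theta^2=2\theta m$ bad positions.

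Arrange the columns in groups of $b$, where $\Lambda_m\colon R^m\to R^b$, padding the last group. For each group and each $p$, apply entrywise a right inverse of $\Lambda_m$ that vanishes on the positions bad for $p$. By~\eqref{eq:L}, this takes $\cO(m^2c^m(h+1)^mL^{-m/2}|Q|)=\cO(|Q|)$ gates per group. We obtain $m$ new columns, of which the $r$-th uses only patterns for which $r$ is not bad. The answers are linear in the tables, so applying $\Lambda_m$ at each $o$ recovers the original answers, with $\cO(b|Q|)$ gates per group.

For each $r$, collect the $r$-th new columns of all groups, and rotate the coordinates to start at $r$. After padding the vectors, this is an $\lfloor m/2\rfloor$-task. Pad its number of columns to a multiple of $M'^m$. We now have $m$ tasks with $\cO(N)+2^{\cO(m)}$ columns in total.

\paragraph{Probes}
In a task, fix the coordinates of $o$ outside the tail, at most $M'^m$ columns $K_1,K_2,\dots$, and a linear form $\varphi_p$ for each pattern. We call
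\[
\sum_p\varphi_p\bigl(F_{p,K_1}(\pi_p(o)),F_{p,K_2}(\pi_p(o)),\dots\bigr),
\]
as a function of the tail of $o$, a \emph{probe}. It is a sum of tables for $\theta$-shared patterns on the tail. Computing these tables takes $\cO(((h+1)cM')^mL^{-m/4})=\cO(1)$ gates per value of the probe. So, by Lemma~\ref{lem:sum}, any collection of probes can be evaluated everywhere with $\cO(1)$ gates per value, plus $2^{\cO(m)}$ gates.

Consider an $\ell$-task, and write $N$ for its number of columns. Each coordinate of $\sum_pF_{p,K}(\pi_p(o))$ is a value of a probe. If $\ell<8/\theta$, the vectors have constant length, so $\cO(N|Q|)+2^{\cO(m)}$ gates solve the task.

\paragraph{One round}
Otherwise let $u=\lfloor\theta\ell/8\rfloor\ge\theta\ell/16$, and let $W$ consist of the last $u$ of the first $\ell$ coordinates. Write columns as $K=(K',j)$ with $j\in[M']^W$. Group the patterns by their restriction $\sigma$ to $W$, and put
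\[
U_\sigma(o,K)=\sum_{p:\ p|_W=\sigma}F_{p,K}(\pi_p(o)).
\]
By (i), each $\sigma$ that occurs has at most $\theta^2\ell/32\le\theta u/2$ zeros. Let $S\subseteq W$ be the set of its nonzero positions, so that $|S|\ge u/2$.

Fix $K'$, the coordinates of $o$ and $j$ outside $S$, and the groups $g_{\sigma_r}(o_r)$ for $r\in S$. Then $z(o)$ depends only on $i=(i_{\sigma_r}(o_r))_{r\in S}$, and $U_\sigma(o,K)$ depends only on $j_S$. Also $(a'-1)^{2|S|}\le c^{8u/\theta}\le c^\ell$. Lemma~\ref{lem:split}, on the coordinates in $S$, therefore gives
\begin{equation}\label{eq:inner}
\ip{z(o),U_\sigma(o,K)}=\sum_{q\in\{0,\dots,a'^2\}^S}\bigl\langle\alpha_{\sigma,q}(o,j),\ \beta_{\sigma,q}(o,j,K')\bigr\rangle.
\end{equation}
The vectors $\alpha$ are computed from $z$ alone, with $2^{\cO(m)}$ gates in all. The vector $\beta_{\sigma,q}(o,j,K')$ is the image of the family $(U_\sigma(o,(K',j')))_{j'}$ under a linear map that depends only on $\sigma$, $q$, $o_W$ and $j$. We must add~\eqref{eq:inner} over all $\sigma$. We treat the terms in two ways, according to whether $q$ is $(\theta/2)$-private or $(\theta/2)$-shared.

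\paragraph{Private terms}
Since $8a'^{-\theta}=8/c^4$, these terms have total length at most
\[
(h+1)^u\cdot2c^\ell(8/c^4)^{u/2}\le2c^\ell\bigl(3(h+1)/c^2\bigr)^u\le c^{\ell-u}.
\]
For fixed $j$, concatenate their vectors $\alpha$ into a vector $z_j(o)$, and concatenate their vectors $\beta$ in the same order. By linearity, the second vector is a sum of contributions of the original patterns $p$. The contribution of $p$ depends on $o$ only through $\pi_{p'}(o)$, where $p'$ is $p$ with the entries in $W$ set to zero. The pattern $p'$ is $(\ell-u)$-regular.

So the private terms form one $(\ell-u)$-task for each $j$, with columns $K'$. An entry of a contribution is a linear image of at most $c^mM'^m$ scalars, and has length at most $c^m$. By~\eqref{eq:L}, all the new tables are computed with $\cO\bigl(N(h+1)^m(c^2M')^mL^{-m/4}|Q|\bigr)=\cO(N|Q|)$ gates.

\paragraph{Shared terms}
The maps
\[
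(o,j)\longmapsto\bigl(g_\tau(o),\ \pi'_{\tau'}(i_\tau(o),j)\bigr),\qquad \tau\in[h],\ \tau'\in[a'^2],
\]
form an $(ha'^2,L')$-system on $Q_0\times[M']$. Associate with $(\sigma,q)$ a pattern on $W$ for this system: its entry at $r$ is $(\sigma_r,q_r)$ if $r\in S$ and $q_r\ne0$, and zero otherwise. It has at most $\theta u/2+\theta u/2$ zeros, so it is $\theta$-shared. For fixed $K'$ and fixed coordinates of $o$ outside $W$, both vectors of the term $(\sigma,q)$ depend on $(o_W,j)$ only through the map of this pattern. The term is thus given by a table.

Over all choices of $K'$ and of $o$ outside $W$, the tables for $(\sigma,q)$ have at most $N|Q|L'^{-u/2}$ entries. Each is an inner product of length at most $c^\ell\le c^{16u/\theta}$. There are at most $((h+1)(a'^2+1))^u$ pairs $(\sigma,q)$. By the choice of $L'$, all tables together need at most $N|Q|$ scalar coordinates of vectors $\beta$. Each such coordinate, as a function of the tail of $o$, is a probe. We can therefore compute all of them, and then all the tables, with $\cO(N|Q|)+2^{\cO(m)}$ gates. We add the tables that have the same pattern, and apply Lemma~\ref{lem:sum} on the coordinates in $W$. This yields the sum of the shared terms for every $(o,K)$, within the same bound.

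\paragraph{Total size}
A round preserves the total number of columns, and multiplies $\ell$ by at most $1-\theta/16$. There are thus $\cO(\log m)$ rounds. Their values of $u$ add up to at most $m$, so the divisions of the columns are exact and only $2^{\cO(m)}$ tasks arise. With $N$ again the original number of columns, each round costs $\cO(N|Q|)+2^{\cO(m)}$ over all tasks. \qed

\section{Proofs of Section~\ref{sec:triangles}}\label{apx:triangles}

\subsection{Proof of Lemma~\ref{lem:list}}

Put $d=g^8$, $D=d^3$ and $N=\nu/d=d^{r-1}$. In this proof the exponents in $d^{\cO(1)}$ do not depend on $r$. We choose $r$ large enough that all costs of the form $d^{\cO(1)}N^{2.81}$ are $\cO(N^3)$, and then $\eps_0$ small enough for the word sizes below.

Compute $t$ by Strassen's algorithm. Let $\rho=\max\{t/\nu^3,1/g\}$, and let $s$ be the power of two in $[2\rho D,4\rho D)$. Then
\[
D\le gs,\qquad 2d^2\le s<4D,\qquad sN^3=\cO(t+\nu^3/g).
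\]
It suffices to list the triangles in time $\cO(\kappa sN^3)$.

\paragraph{Boxes}
Identify each part of the graph with $\FF_d^r$. For $z\in\FF_d$, partition it into the $N$ lines of direction $(1,z,\dots,z^{r-1})$. A \emph{box} is a product of three lines $I,K,J$, one from each part. Number its triples by $l\in\{0,\dots,D-1\}$, according to the first coordinates of their vertices. Let $v\in\{0,1\}^D$ indicate the triangles of the box, and let $|v|$ be their number. We have $v_l=A_{IK}[l]\,B_{KJ}[l]\,C_{JI}[l]$, where the factors indicate the three edges.

Every monomial in $v$ is again a product of three $0/1$ functions of $(I,K)$, $(K,J)$ and $(J,I)$. Its sum over all boxes is therefore the trace of a product of three $N\times N$ matrices. Consequently:
\begin{itemize}
\item[$(*)$] In time $d^{\cO(1)}N^{2.81}$ we can sum, over all boxes, each of $d^{\cO(1)}$ given polynomials in $v$ of degree at most $12$ with integer coefficients of $\cO(\lambda)$ bits.
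\end{itemize}

Let $f$ be the indicator function of the triangles on the group $(\FF_d^r)^3$. The boxes are the cosets of a subgroup. The variance of $|v|/D$ over the boxes is thus the sum of $|\hat f(\chi)|^2$ over the nontrivial characters $\chi$ that are trivial on this subgroup. For a fixed nontrivial $\chi$, this requires $z$ to be a root of a nonzero polynomial of degree less than $r$. By Parseval's identity, the variance is at most $r/d$ on average over $z$. Using $(*)$ for each $z$, choose $z$ to minimize it.

Call a box \emph{crowded} if $|v|>s$. Its density then exceeds the mean $t/\nu^3$ by at least $1/g$. By Chebyshev's inequality, the fraction of crowded boxes is at most $rg^2/d=r/g^6$. Searching them all exhaustively takes time $\cO(DN^3/g^6)=\cO(sN^3)$.

\paragraph{Buckets}
Let $H$ map $\{0,\dots,D-1\}$ to strings of $8\log s$ bits. We take $H$ from the $12$-wise independent family given by the polynomials of degree at most $11$ over $\FF_{s^8}$, which has size $d^{\cO(1)}$. The same $H$ is used for all boxes.

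Let $u_0=2$ and $u_{j+1}=\min\{u_j^2,s\}$, stopping when $s$ is reached. This gives $\cO(\log\lambda)$ levels. At a level with parameter $u$, there are $s/u$ \emph{buckets}, which classify the indices $l$ by the first $\log(s/u)$ bits of $H(l)$. Each bucket lies in a \emph{parent} at the next level, and the last level has a single bucket. For $0\le i\le8$, the next $i\log u$ bits divide a bucket into \emph{slots of depth $i$}.

For a given box, let $x_\beta$ be the number of triangles in the bucket $\beta$, and $y_\beta$ the number of pairs of them that share a slot of depth $8$. Write $u_\beta$ for the parameter of $\beta$. The bucket is \emph{good} if $x_\beta\le2u_\beta$ and $y_\beta=0$, and \emph{bad} otherwise. Summing over the buckets of all levels, define
\[
\Psi_H(v)=\sum_\beta\Bigl(u_\beta^{-6}\bigl(x_\beta-|v|u_\beta/s\bigr)^{12}+u_\beta^6\,y_\beta\Bigr).
\]
In an uncrowded box, a bad bucket contributes at least $u_\beta^6$.

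Suppose that $|v|\le\Gamma s$ with $\Gamma\ge1$, and that $H$ is random. Then $x_\beta$ is a sum of $12$-wise independent indicators with mean $|v|u_\beta/s\le\Gamma u_\beta$. Its twelfth central moment is $\cO((\Gamma u_\beta)^6)$, since a product of centred indicators has zero expectation unless each occurs at least twice. Also $\mathbb{E}y_\beta\le(\Gamma s)^2(u_\beta/s)^2u_\beta^{-8}=\Gamma^2u_\beta^{-6}$. There are at most $s$ buckets in all, so $\mathbb{E}\Psi_H(v)=\cO(\Gamma^6s)$.

We can take $\Gamma=1$ for uncrowded boxes and $\Gamma=g$ for crowded ones, whose fraction is at most $r/g^6$. Hence some $H$ satisfies
\begin{equation}\label{eq:psi}
\sum_{\text{boxes}}\Psi_H(v)=\cO(sN^3).
\end{equation}
After scaling by $s^{18}$, each $\Psi_H$ is a polynomial as in $(*)$. So we can find such an $H$ by trying the whole family.

\paragraph{Measurements}
Choose a prime $P$ between $s^8$ and $2s^8$; note that $P>2D^2$. The \emph{weight} of a slot is the sum of $D+l$ over its triangles $l$. It is less than $P$, and is zero only for an empty slot. It lies in $[D,2D)$ exactly when the slot has one triangle, which it then identifies.

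In a bucket $\beta$ with parameter $u$, let $\iota_i(l)\in[u^i]$ be the number of the slot of depth $i$ that contains $l$. The \emph{measurements} of $\beta$ are $x_\beta$ and the integers
\[
\sum_{l\in\beta}v_l\cdot\bigl((D+l)\,\iota_i(l)^e\bmod P\bigr),\qquad i\in[8],\quad 0\le e<4u.
\]
There are $\cO(s\log\lambda)$ measurements per box. Each is less than $2^k$ for some $k=\cO(\lambda)$, and has the form $\sum_lc_lv_l$ with coefficients independent of the box. It is the trace of the product of the three $D\times D$ diagonal matrices with entries $c_lA_{IK}[l]$, $B_{KJ}[l]$ and $C_{JI}[l]$. Tiling $[N]^3$ by cubes of side $N_0\le N$, with padding, Theorem~\ref{thm:traces} computes one measurement for all boxes in $\cO(N^3(\log\lambda)^2)$ operations over $\ZZ/2^k\ZZ$.

The circuit is the same for all measurements. Pack $\lfloor(\log n)/(4k)\rfloor\ge1$ ring elements into a word, one for each of that many measurements. Coordinatewise addition and multiplication take constant time, using tables with at most $\sqrt n$ entries that are built during the setup. Constructing the circuit, its packed inputs and tables for the finite fields takes time $d^{\cO(1)}N^2$. All measurements are then obtained in time
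\[
\cO\Bigl(\Bigl(1+\frac{s\lambda\log\lambda}{\log n}\Bigr)N^3(\log\lambda)^2\Bigr)=\cO(\kappa sN^3).
\]
We leave them packed, and extract one in constant time when it is needed.

\paragraph{Decoding}
In time $\cO(u^3)$ we can \emph{process} a bucket with parameter $u$, meaning that we either list its triangles or find that it is bad. First check that $x_\beta\le2u$. Then find the nonempty slots and their weights at depths $i=1,\dots,8$ in turn. At depth $i$ there are at most $2u$ nonempty slots, and the measurements give their first $4u$ weighted power sums modulo $P$. From these, the Berlekamp--Massey algorithm~\cite{Mas} computes in $\cO(u^2)$ field operations the polynomial whose roots are the numbers of these slots. We evaluate it on the at most $2u^2$ subslots of the nonempty slots of depth $i-1$, and solve a Vandermonde system for the weights. At depth $8$, the weights either identify all triangles or reveal a collision.

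The count in the last bucket tells us whether a box is crowded, in which case we search it exhaustively. In an uncrowded box, we process all buckets of the first level. Going up the levels, we process the parent of each bucket found bad. If the last bucket is found bad, we search the box exhaustively. Every triangle is found, either in the first good bucket containing it or in the final search. We remove repetitions with a table of $D$ marks, and erase the marks that were set after each box.

The first level costs $\cO(s)$. A bad bucket with parameter $u$ causes $\cO(u^6)$ further work, because its parent has parameter at most $u^2$, and the final search costs $\cO(D)\le\cO(s^6)$. So an uncrowded box takes time $\cO(s+\Psi_H(v))$. By~\eqref{eq:psi}, decoding takes time $\cO(sN^3)$ in total. \qed

\end{document}
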